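# Pseudoentanglement with an Arbitrary Profile Across All Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson et al. constructed pseudorandom states with entanglement $\Theta(f(n))$ across every cut, for any $f(n)=\omega(\log n)$. We show that pseudorandom states can have any efficiently realizable entanglement structure. From quantum-secure one-way functions, we build a pseudorandom unitary that changes the entanglement of every input state, across every cut, by at most $f(n)$. The unitary stays secure under inverse, conjugate and transpose queries, and the condition on $f$ is optimal. We also give a public-key construction. Under subexponential LWE, the entanglement structures of any two stabilizer states are reproduced across all cuts, to within $\mathrm{polylog}(n)$, by circuits whose descriptions are indistinguishable. Finally, we determine up to an additive constant how little entanglement an approximate state design can have across all cuts.

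## 1 Introduction

An $n$-qubit state has an entanglement entropy for each of its exponentially many cuts. We call this list the *entanglement profile* of the state. The profile separates area laws from volume laws, and in holography it encodes a geometry. The theory of pseudoentanglement asks how much of it an efficient observer can see.

Aaronson et al. [ABF+22], building on [JLS18, GH20], showed that subset phase states are indistinguishable from Haar random states while having entanglement only $\Theta(f(n))$ across every cut, for any $f(n)=\omega(\log n)$. Later work removed the phases [GB23, JMW23] and found the optimal order of entanglement for state designs [LHCK25]. Richer profiles have been obtained by fixing a geometry in advance. One approach uses tensor networks [CFI24]. Another randomizes the blocks of a suitably entangled seed state, which preserves the cuts that split no block [LKC26, KLMW26].

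The closest result to ours is due to Akers et al. [ABC+24]. They apply the one-dimensional brickwork pseudorandom unitary (PRU) of [SHH24] to an arbitrary state. The entropy of a region then changes by at most $\mathrm{polylog}(n)$ times its number of boundary points. This bound is vacuous for a typical cut. The brickwork also has small light cones, so inverse queries break it. PRUs that withstand inverse queries are known [MH24, SML+25], but they come with no bound on the entanglement they create.

In this paper we remove the dependence on geometry and allow inverse queries. The construction has three layers. Set aside $m=\omega(\log n)$ control qubits, and let

$$U=\Big(\sum_b |b\rangle\langle b|\otimes Q_b\Big)\,(W\otimes I)\,\Big(\sum_a |a\rangle\langle a|\otimes P_a\Big).\tag{1}$$

Here $W$ is a PRU on the control qubits, and $P_a,Q_b$ are pseudorandom Pauli strings on the other $n-m$ qubits. A Pauli string factors across every cut, so only the control register ever has to cross one. Our main task is to prove that $U$ looks Haar random on all $n$ qubits.

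**Theorem 1 (Every profile can be made pseudorandom).** *Assume quantum-secure one-way functions exist. For every efficiently computable $f(n)=\omega(\log n)$ there is a strong PRU $\{U_\kappa\}$ such that*

$$\big|S_\alpha(\mathsf X)_{U_\kappa\psi}-S_\alpha(\mathsf X)_{\psi}\big|\le f(n)$$

*for every key $\kappa$, every state $\psi$, every set of qubits $\mathsf X$, and every Rényi index $\alpha\in[0,\infty]$. In particular, if $\psi$ is efficiently preparable, then $\{U_\kappa\psi\}$ is a pseudorandom state ensemble with the profile of $\psi$, up to $f(n)$.*

No $f=O(\log n)$ is possible, because a swap test would then detect $U_\kappa|0^n\rangle$ [JLS18]. Taking $\psi$ to be a code state recovers the main theorem of [ABF+22], with $\Theta(k)$ entanglement sharpened to $(1\pm o(1))k$ (Section 2.7).

In *public-key* pseudoentanglement, the observer receives the circuit that prepares the state. Earlier constructions control a fixed cut [GH20, Ghe26], give bounds that grow with the boundary of the cut [BFG+23, BZZ24], or alter selected links of a tensor network [ABC+24]. Our second construction handles all cuts and all stabilizer profiles.

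**Theorem 2 (Public-key pseudoentanglement across all cuts, informal).** *Assume LWE and fix $\delta>0$. For any two $n$-qubit stabilizer states, one can efficiently sample two indistinguishable circuits whose outputs have the respective profiles, up to $n^\delta$ on every cut. Under subexponential LWE the error is $\mathrm{polylog}(n)$.*

### 1.1 Applications

Theorem 1 shows that a unitary can pass every efficient black-box test of scrambling while having very little operator entanglement. Theorem 2 answers, for stabilizer tensor networks, the question of [ABC+24] whether public circuits can hide large differences in bulk geometry. We also show that the least entanglement an $\varepsilon$-approximate state $t$-design can have across all cuts is $\log(t^2/\varepsilon)\pm O(1)$, sharpening the $\Theta(\log(t/\varepsilon))$ of [LHCK25]. These results are in Section 4.

### 1.2 Formal definitions

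For a pure state $\psi$ and a cut $(\mathsf X,\mathsf Y)$, let $S_\alpha(\mathsf X)_\psi$ be the Rényi entropy of the reduced state $\rho_{\mathsf X}$. We write $S=S_1$ for the von Neumann entropy, and take logarithms in base two.

A keyed family of efficiently implementable unitaries is a *strong PRU* if every polynomial-time quantum algorithm with adaptive queries to $U,U^\dagger,U^*,U^T$ has negligible advantage in distinguishing it from a Haar random unitary. A keyed family of efficiently preparable states is *pseudorandom* if polynomially many copies are computationally indistinguishable from copies of a Haar random state. Applying a PRU to an efficiently preparable state gives a pseudorandom state ensemble, provided the state is independent of the key.

## 2 Main result

### 2.1 The controlled Pauli construction

We prove Theorem 1 for the unitary (1) in the following steps.

- **Efficient implementation.** We instantiate the three layers with pseudorandom functions.
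- **Statistical closeness.** We show that if the layers are truly random, then $t$ queries distinguish $U$ from a Haar random unitary with advantage $O(t^2/2^{m/2})$.
- **Computational indistinguishability.** A hybrid argument transfers this to the efficient construction.
- **Entanglement.** We implement $U$ across any cut with $3m$ qubits of communication.

### 2.2 Notations

Let $K=2^m$, $D=2^{n-m}$ and $N=KD$. Write (1) as $U=\mathbf Q(W\otimes I)\mathbf P$, and set $G_{ba}=Q_bP_a$, so that

$$U=\sum_{a,b\in[K]}W_{ba}\,|b\rangle\langle a|\otimes G_{ba}.\tag{2}$$

A *query type* is a symbol $s\in\{1,\dagger,*,T\}$. The type $\bar s$ is defined by $U^{\bar s}=(U^s)^\dagger$. We have $U^s=\mathbf Q_s(W^s\otimes I)\mathbf P_s$, where for the four types $(\mathbf Q_s,\mathbf P_s)$ is, in order,

$$(\mathbf Q,\mathbf P),\qquad(\mathbf P^\dagger,\mathbf Q^\dagger),\qquad(\mathbf Q^*,\mathbf P^*),\qquad(\mathbf P^T,\mathbf Q^T).$$

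Thus $\mathbf Q_{\bar s}=\mathbf P_s^\dagger$ and $\mathbf P_{\bar s}=\mathbf Q_s^\dagger$.

A random $D\times D$ unitary $P$ is a *1-design* if

$$\mathbb E\big[P_{vu}\overline{P_{v'u'}}\big]=\delta_{vv'}\delta_{uu'}/D.\tag{3}$$

A uniformly random Pauli string $X^iZ^j$, with $i,j\in\{0,1\}^{n-m}$, is a 1-design. Property (3) is preserved by conjugation, by transposition, and by multiplication on either side by a fixed unitary.

### 2.3 Efficiently implementing the unitary

We take the small unitary $W$ from earlier work.

**Fact 1** ([SML+25], the Luby–Rackoff–Function–Clifford ensemble). *There is a constant $c>0$ such that the following holds for every even $m$. There is an $m$-qubit unitary ensemble, implemented by a $\mathrm{poly}(m)$-size circuit from two random Clifford unitaries and $O(1)$ calls to uniformly random functions, that is distinguishable from Haar with advantage at most $\mathrm{poly}(t)\,2^{-cm}$ by any algorithm making $t$ queries of the four types.*

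Quantum-secure one-way functions give pseudorandom functions (PRFs) secure against superposition queries [Zha12]. We use independent PRFs, all with security parameter $n$, for the functions in Fact 1 and for the maps $a\mapsto P_a$ and $b\mapsto Q_b$. The key $\kappa$ consists of the PRF keys and the two Clifford unitaries.

To apply $\mathbf P$, compute the label of $P_a$ into an ancilla, apply controlled $Z$ and $X$ gates, and uncompute the label. The same procedure applies $\mathbf Q$.

### 2.4 Proof of statistical closeness to Haar random unitaries

**Theorem 2.1.** *Let $W$ be Haar random on $\mathbb C^K$, let the $P_a$ and $Q_b$ be 1-designs, and suppose all of these are independent. An algorithm making $t$ adaptive, possibly controlled, queries of the four types distinguishes $U$ from a Haar random unitary on $\mathbb C^N$ with advantage $O(t^2/\sqrt K)$.*

We may assume that $K\ge Ct^2$ for a large constant $C$, since otherwise the bound is trivial.

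The proof uses the path-recording idea of Ma and Huang [MH24], in which each query adds an input-output pair to a hidden record or removes one. The control parts of these pairs form a bipartite graph. Our observation is that this graph is almost always a forest, and that on a forest the operators $G_{ba}$ record the other $n-m$ qubits perfectly.

#### 2.4.1 Useful results

Let $\mathcal F_d$ be the space of polynomials in $2d^2$ independent variables $z_{yx},\bar z_{yx}$, where $x,y\in[d]$. Declare distinct monomials orthogonal, and give a monomial with exponents $k_1,k_2,\dots$ the squared norm $\prod_i k_i!$. The adjoint of multiplication by $z_{yx}$ is then the derivative $\partial_{yx}$.

For an operator $A$, write $\|A\|_t$ for its norm on inputs of degree at most $t$. If $A$ changes degrees by at most one, then $\|A^\dagger\|_t\le\|A\|_{t+1}$.

Let $\mathbf z=\sum_{x,y} z_{yx}|y\rangle\langle x|$, with complex conjugation understood to exchange $z$ and $\bar z$. On $\mathbb C^d\otimes\mathcal F_d$ define

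$$L_s=\frac{\mathbf z^s}{\sqrt d},\qquad V_s=L_s\big(1-L_{\bar s}L_{\bar s}^\dagger\big)+\big(1-L_sL_s^\dagger\big)L_{\bar s}^\dagger.\tag{4}$$

Note that $V_s^\dagger=V_{\bar s}$. We add a superscript $d$ when the dimension matters. For $d\ge 2t$ we have

$$\|L_s^\dagger L_s-1\|_t\le t/d,\qquad \|V_s\|_t\le 1+O(t/d).\tag{5}$$

For the first bound, take $s=1$ by symmetry. Then

$$L_1^\dagger L_1-1=\frac1d\sum_{x,x',y}|x'\rangle\langle x|\,z_{yx}\partial_{yx'}.$$

Identify polynomials with their symmetric coefficient tensors. The sum above is then a sum of at most $t$ swaps, each between the system and the column index of one $z$ factor.

For the second bound, replace $L_s$ and $L_{\bar s}$ by the isometries $L,R$ in their polar decompositions, at a cost of $O(t/d)$. The two terms of $V_s$ now have orthogonal ranges. Their squared norms on a vector $\phi$ sum to at most $\|(1-RR^\dagger)\phi\|^2+\|R^\dagger\phi\|^2=\|\phi\|^2$.

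Next, let $H$ be Haar random in $\mathrm U(d)$, acting by multiplication on $\mathbb C^d\otimes L^2(\mathrm U(d))$. Let $\mathcal H_k\subset L^2(\mathrm U(d))$ consist of the polynomials of degree at most $k$ in the entries of $H$ and $H^*$ that are orthogonal to all polynomials of lower degree. We assign degree $k$ to $\mathcal H_k$.

The form of $V_s$ comes from [MH24], and the fact that such operators simulate Haar queries is due to [MH24, SML+25]. See [FLM+26] for an exact, representation-theoretic treatment. We need a version in operator norm, so we include a proof.

**Lemma 2.2.** *If $d\ge Ct^2$, there is a degree-preserving partial isometry $\iota_d:\mathcal F_d\to L^2(\mathrm U(d))$ with $\iota_d1=1$ such that, for every $s$,*

$$\|H^s\iota_d-\iota_dV_s\|_t=O(t/\sqrt d),\qquad \|\iota_d^\dagger H^s-V_s\iota_d^\dagger\|_t=O(t/\sqrt d).$$

*Proof.* Call a polynomial *traceless* if it is orthogonal to every multiple of the quadratics

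$$\sum_x z_{yx}\bar z_{y'x}\qquad\text{and}\qquad\sum_y z_{yx}\bar z_{yx'}.\tag{6}$$

Equivalently, its coefficient tensors vanish whenever the row indices of a $z$ and a $\bar z$ are contracted, and likewise for column indices. Let $\Pi$ project onto the traceless polynomials, and let $\mathcal T_k$ be those that are homogeneous of degree $k$. Let $\mathrm{ev}$ be the substitution $\mathbf z\mapsto\sqrt d\,H$. Throughout, $k\le t+4$.

*Step 1: $\mathrm{ev}$ is nearly unitary from $\mathcal T_k$ to $\mathcal H_k$.* The Weingarten formula [CŚ06] states that, for $r\le d$,

$$\mathbb E\prod_{i=1}^rH_{y_ix_i}\overline{H_{y_i'x_i'}}=\sum_{\pi,\tau\in \mathrm{Perm}_r}\mathrm{Wg}(\pi^{-1}\tau)\prod_i\delta_{y_i,y'_{\pi(i)}}\delta_{x_i,x'_{\tau(i)}}.$$

Here $\mathrm{Wg}$ is the convolution inverse of $\pi\mapsto d^{\,\mathrm{cycles}(\pi)}$. Moments with unequal numbers of plain and conjugated factors vanish. Since

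$$\sum_{\pi\ne\mathrm{id}}d^{\,\mathrm{cycles}(\pi)-k}=\prod_{j<k}(1+j/d)-1=O(k^2/d),$$

a Neumann series gives $\|d^k\mathrm{Wg}-\delta_{\mathrm{id}}\|_1=O(k^2/d)$ on $\mathrm{Perm}_k$.

Let $f\in\mathcal T_k$ have degree $p$ in $z$ and degree $q$ in $\bar z$, and expand $\langle\mathrm{ev}\,g,\mathrm{ev}\,f\rangle$ by the formula. A term vanishes if $\pi$ or $\tau$ matches two factors of $f$ with each other. If $g$ has degree less than $k$, this happens in every term. Hence $\mathrm{ev}\,f\in\mathcal H_k$.

If $g$ is homogeneous of degree $k$, only its part of bidegree $(p,q)$ contributes, and there are $p!\,q!$ surviving choices of $\pi$. The terms with $\tau=\pi$ sum to $d^k\mathrm{Wg}(\mathrm{id})\langle g,f\rangle$. By Cauchy–Schwarz, the remaining terms total at most $\|f\|\|g\|\sum_{\pi\neq\mathrm{id}}d^k|\mathrm{Wg}(\pi)|$. Therefore $\mathrm{ev}^\dagger\mathrm{ev}=1+O(k^2/d)$ on $\mathcal T_k$.

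The quadratics (6) evaluate to constants. So for any homogeneous $g$ of degree $k$, the component of $\mathrm{ev}\,g$ in $\mathcal H_k$ is $\mathrm{ev}\,\Pi g$. In particular, $\mathrm{ev}$ maps $\mathcal T_k$ onto $\mathcal H_k$. Let $\iota=\iota_d$ be the unitary part of this map for each $k\le t+4$, and zero on the orthogonal complement of these spaces.

*Step 2: comparing one query.* Multiplication by $H^s$ raises degrees by at most one. By taking adjoints, it also lowers them by at most one. It reverses parity under $H\mapsto-H$, so it has no degree-preserving part.

By Step 1, the raising part sends $\mathrm{ev}\,f$ to $\mathrm{ev}\,\Pi L_sf$ for traceless $f$. The lowering part is the adjoint of the raising part of $H^{\bar s}$. Hence

$$\big\|\iota^\dagger H^s\iota-\Pi(L_s+L_{\bar s}^\dagger)\Pi\big\|_{t+3}=O(t^2/d).$$

The entries of $L_sL_{\bar s}$ and $L_{\bar s}L_s$ are multiples of the quadratics (6). Thus $\Pi L_sL_{\bar s}=0$ and $L_s^\dagger L_{\bar s}^\dagger\Pi=0$, and the last bound becomes

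$$\|\iota^\dagger H^s\iota-\Pi V_s\Pi\|_{t+3}=O(t^2/d).\tag{7}$$

*Step 3: removing $\Pi$.* Because $H^s$ is unitary, $\iota^\dagger H^s\iota$ preserves the norm of traceless vectors of degree at most $t+3$. By (5), (7) and Pythagoras' theorem,

$$\|(1-\Pi)V_s\Pi\|_{t+3}^2\le\big(1+O(t/d)\big)^2-\big(1-O(t^2/d)\big)^2=O(t^2/d).$$

The adjoint of this bound for $\bar s$ gives $\|\Pi V_s(1-\Pi)\|_{t+2}=O(t/\sqrt d)$. On degrees at most $t+2$ we therefore have

$$H^s\iota=\iota\,\iota^\dagger H^s\iota=\iota V_s\Pi+O(t^2/d)=\iota V_s+O(t/\sqrt d).$$

This is the first claim. Its adjoint for $\bar s$ is the second. ∎

The next lemma is the heart of the proof. Let $\Omega$ be the probability space of the $P_a$ and $Q_b$. On $\mathbb C^N\otimes\mathcal F_K\otimes L^2(\Omega)$, define

$$\widetilde L_s=\mathbf Q_sL_s^K\mathbf P_s,\qquad \widetilde V_s=\mathbf Q_sV_s^K\mathbf P_s.$$

By the identities in Section 2.2, formula (4) also expresses $\widetilde V_s$ in terms of $\widetilde L_s$ and $\widetilde L_{\bar s}$.

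**Lemma 2.3 (Forest lemma).** *There is a degree-preserving partial isometry $\mathcal E:\mathcal F_N\to\mathcal F_K\otimes L^2(\Omega)$ with $\mathcal E1=1$ such that, for every $s$,*

$$\|\widetilde V_s\mathcal E-\mathcal EV_s^N\|_t=O(t/\sqrt K).$$

*Proof.* Write $x=(a,u)$ and $y=(b,v)$, with $a,b\in[K]$ and $u,v\in[D]$. Let $\sigma$ be the substitution

$$z_{yx}\mapsto\sqrt D\,(G_{ba})_{vu}\,z_{ba},\qquad \bar z_{yx}\mapsto\sqrt D\,\overline{(G_{ba})_{vu}}\,\bar z_{ba}.$$

To a monomial of $\mathcal F_N$ or $\mathcal F_K$, associate a bipartite multigraph on $K$ input vertices and $K$ output vertices, with one edge $(b,a)$ for each factor. Let $F$ project onto the monomials whose graph is a forest, where parallel edges count as a cycle. Set $\mathcal E=\sigma F$.

*Step 1: $\mathcal E$ is a partial isometry.* Forest monomials have no repeated variable, so they are orthonormal. The map $\sigma$ sends each one to a unit monomial of $\mathcal F_K$ times a function on $\Omega$. If two forest monomials give different monomials of $\mathcal F_K$, their images are orthogonal. Otherwise, the inner product of their images is

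$$\mathbb E\prod_{e}D\,(G_e)_{v_eu_e}\overline{(G_e)_{v_e'u_e'}},$$

where $e$ runs over the edges and the factors of $\bar z$ edges are conjugated.

A nonempty forest has a leaf, and the unitary at that leaf appears only in the factor of its own edge. Averaging over that unitary replaces the factor by $\delta_{v_ev_e'}\delta_{u_eu_e'}$, by (3). Removing the edge and repeating shows that the images are orthonormal.

It now suffices to prove

$$\|\widetilde L_s\mathcal E-\mathcal EL_s^N\|_t=O(t/\sqrt K),\qquad \|\widetilde L_s^\dagger\mathcal E-\mathcal E(L_s^N)^\dagger\|_t=O(t/\sqrt K).\tag{8}$$

Indeed, $\widetilde V_s$ and $V_s^N$ are the same cubic expression in these operators, whose norms are $O(1)$ by (5). So (8), applied with $t+3$ in place of $t$, gives the lemma.

We may take $s=1$. The other types follow from two symmetries of the setting. One exchanges $z$ with $\bar z$ and conjugates $P$ and $Q$. The other exchanges rows with columns and replaces $(P,Q)$ by $(Q^T,P^T)$.

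*Step 2: adding an edge.* Let $A_b$ project onto the monomials in which output vertex $b$ is isolated. Define

$$M=\frac1{\sqrt N}\sum_{x,\;y=(b,v)}|y\rangle\langle x|\,z_{yx}A_b,\qquad \widetilde M=\frac1{\sqrt K}\sum_{a,b}|b\rangle\langle a|\otimes G_{ba}\,z_{ba}A_b.$$

On degrees at most $t$ we have $\sum_b(1-A_b)\le t$. For $g_x$ of degree at most $t$ we also have

$$\Big\|\sum_xz_{yx}g_x\Big\|^2\le(t+1)\sum_x\|g_x\|^2,$$

because $\sum_xz_{yx}\partial_{yx}\le t+1$ on degrees at most $t+1$. So for $\phi=\sum_x|x\rangle f_x$ of degree at most $t$,

$$\|(L_1^N-M)\phi\|^2\le\frac{t+1}N\sum_{b,v,x}\|(1-A_b)f_x\|^2\le\frac{t(t+1)}K\|\phi\|^2.$$

The same calculation with $D=1$ bounds $\widetilde L_1-\widetilde M$, since $\mathbf P$ and $\mathbf Q$ are unitary. We may therefore replace $L_1^N$ and $\widetilde L_1$ by $M$ and $\widetilde M$ in both parts of (8).

The definitions give $\widetilde M\sigma=\sigma M$. Attaching an edge at an isolated vertex neither creates nor destroys a cycle, so $M$ commutes with $F$. Hence $\widetilde M\mathcal E=\mathcal EM$, which proves the first part of (8).

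*Step 3: removing an edge.* Both $\widetilde M^\dagger\mathcal E$ and $\mathcal EM^\dagger$ vanish on non-forests. So let $\phi=\sum_b|b\rangle\phi_b$ be supported on forests. Then

$$\widetilde M^\dagger\mathcal E\phi=\frac1{\sqrt K}\sum_b\Phi_b,\qquad \Phi_b=\sum_a|a\rangle\otimes G_{ba}^\dagger A_b\partial_{ba}\,\mathcal E\phi_b.$$

The operator $\sum_az_{ba}A_b\partial_{ba}$ projects onto the monomials in which $b$ meets exactly one edge, and that edge is a $z$ edge. Therefore $\|\Phi_b\|\le\|\phi_b\|$.

We claim that

$$\mathcal EM^\dagger\phi=\frac1{\sqrt K}\sum_b\mathbb E_{Q_b}\Phi_b.\tag{9}$$

Both sides vanish on a basis vector unless it has the form $\phi=|b,v\rangle\,z_{(b,v'),(a,u')}\,h$, with $b$ isolated in the monomial $h$. For such a vector,

$$\Phi_b=\sqrt D\sum_u\overline{(G_{ba})_{vu}}\,(G_{ba})_{v'u'}\,|a,u\rangle\,\sigma(h),$$

and $\sigma(h)$ does not depend on $Q_b$. By (3), the right side of (9) equals $N^{-1/2}\delta_{vv'}|a,u'\rangle\sigma(h)$. This is also the left side, which proves the claim.

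It remains to bound the fluctuations $\Delta_b=\Phi_b-\mathbb E_{Q_b}\Phi_b$. Averaging is an orthogonal projection, so $\|\Delta_b\|\le\|\phi_b\|$.

Fix a monomial $\Gamma$ of $\mathcal F_K$. Its coefficient in $\Delta_b$ is zero unless $b$ is isolated in $\Gamma$. Among the $Q$'s, this coefficient depends only on $Q_b$ and on those at non-isolated vertices of $\Gamma$. Suppose $b\ne b'$ are both isolated in $\Gamma$. Then the coefficient in $\Delta_{b'}$ does not depend on $Q_b$, while the coefficient in $\Delta_b$ has mean zero over $Q_b$. Hence the $\Delta_b$ are pairwise orthogonal, and

$$\|(\widetilde M^\dagger\mathcal E-\mathcal EM^\dagger)\phi\|^2=\frac1K\sum_b\|\Delta_b\|^2\le\frac{\|\phi\|^2}K.$$

This proves the second part of (8). ∎

#### 2.4.2 Proof of Theorem 2.1

Let $H$ be Haar random on $\mathbb C^N$, and define

$$J=\iota_K\,\mathcal E\,\iota_N^\dagger:\;L^2(\mathrm U(N))\to L^2(\mathrm U(K)\times\Omega).$$

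This is a contraction with $J1=1$. Apply Lemma 2.2 with $d=K$, noting that $\iota_K$ commutes with $\mathbf P_s$ and $\mathbf Q_s$. Then apply Lemma 2.3, and then Lemma 2.2 with $d=N$. This gives

$$U^sJ\;\approx\;\iota_K\widetilde V_s\mathcal E\iota_N^\dagger\;\approx\;\iota_K\mathcal EV_s^N\iota_N^\dagger\;\approx\;JH^s,$$

with total error $\eta=O(t/\sqrt K)$ in the norm $\|\cdot\|_t$. The bound still holds after tensoring with a workspace, or after controlling the query and its type on another register.

Purify the algorithm. After $j$ queries, its state is a vector-valued function $\psi_j$ of $H$ in one experiment, and a vector-valued function $\widetilde\psi_j$ of $(W,P,Q)$ in the other. The function $\psi_j$ has degree at most $j$, and $\widetilde\psi_0=J\psi_0$. The queries are unitary, and the algorithm's own gates commute with $J$. By induction,

$$\|\widetilde\psi_t-J\psi_t\|\le t\eta.$$

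Let $p$ and $\widetilde p$ be the two acceptance probabilities. Since $J$ is a contraction that commutes with the accepting projector, $\sqrt{\widetilde p}\le\sqrt p+t\eta$. Hence $\widetilde p-p\le2t\eta$. The same argument for the rejecting projector gives $p-\widetilde p\le2t\eta$. ∎

### 2.5 Proof of computational indistinguishability

**Proposition 2.4.** *If $m=\omega(\log n)$, the family of Section 2.3 is a strong PRU.*

*Proof.* Fix a polynomial-time adversary making $t=\mathrm{poly}(n)$ queries.

**Hybrid 0.** The adversary queries $U_\kappa$.

**Hybrid 1.** Every PRF is replaced by a random function. A query of any type can be simulated with $O(1)$ calls to these functions, so PRF security makes the change negligible.

**Hybrid 2.** The unitary $W$ is replaced by a Haar random one. A query to $U^s$ uses one query to $W^s$, so by Fact 1 the change is at most $\mathrm{poly}(t)2^{-cm}$.

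**Hybrid 3.** The unitary $U$ is replaced by a Haar random one. By Theorem 2.1 the change is $O(t^22^{-m/2})$.

The last two bounds are negligible when $m=\omega(\log n)$. ∎

### 2.6 Entanglement entropy across every cut

We use a standard relation between communication and entropy (see [vDH02]).

**Lemma 2.5.** *Suppose two parties turn a pure state $\psi$ into $\psi'$ using local unitaries, ancillas that start and end in $|0\rangle$, and $r$ qubits of communication. Then every Rényi entanglement entropy between them changes by at most $r$.*

*Proof.* Only the transmissions matter. Consider a pure state on $\mathsf A\mathsf q\mathsf B$, where $\mathsf q$ is the qubit being sent. Applying a random Pauli to $\mathsf q$ turns $\rho_{\mathsf{Aq}}$ into $\rho_{\mathsf A}\otimes I/2$. By Schur concavity this cannot lower $S_\alpha$, so $S_\alpha(\mathsf{Aq})\le S_\alpha(\mathsf A)+1$. By purity and the same bound for $\mathsf B$,

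$$S_\alpha(\mathsf A)=S_\alpha(\mathsf{Bq})\le S_\alpha(\mathsf B)+1=S_\alpha(\mathsf{Aq})+1.\qquad∎$$

*Proof of Theorem 1.* We may assume $f\le n$. Take $m=2\lfloor f/6\rfloor$. Security follows from Proposition 2.4.

Fix a key and a cut. Call the two sides Alice and Bob, with Bob holding at most $m/2$ of the control qubits. Each $P_a$ and $Q_b$ factors across the cut, so they can apply $U_\kappa$ as follows.

1. Bob sends his control qubits to Alice.
2. Alice applies her part of $\mathbf P$ and sends the control register to Bob.
3. Bob applies his part of $\mathbf P$, then $W$, then his part of $\mathbf Q$. He sends the register back.
4. Alice applies her part of $\mathbf Q$ and returns Bob's control qubits.

They exchange at most $3m\le f$ qubits, and Lemma 2.5 completes the proof. ∎

Both parties may hold additional reference qubits. The bound therefore also applies to the marginals of mixed states.

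### 2.7 Tuning the entanglement entropy

To tune the profile, it is now enough to choose the input state. We use the following estimate.

**Fact 2.** *For $a\le b$, a uniformly random $a\times b$ binary matrix has rank at most $a-j$ with probability at most $4\cdot2^{-j(b-a+j)}$.*

Indeed, $\mathbb F_2^a$ has at most $4\cdot2^{j(a-j)}$ subspaces of dimension $j$, and each lies in the left kernel with probability $2^{-jb}$.

**Corollary 2.6.** *Assume quantum-secure one-way functions exist, and let $k\le n/2$ be efficiently computable with $k=\omega(\log n)$. There is a pseudorandom state ensemble such that, except with negligible probability, all cuts and all $\alpha$ simultaneously satisfy*

$$S_\alpha(\mathsf X)=\min(|\mathsf X|,|\mathsf Y|,k)\pm O\big(\sqrt{k\log n}\big).$$

*Proof.* Add a random matrix $R\in\mathbb F_2^{k\times n}$ to the key, and let $\psi$ be the uniform superposition over its row space. This stabilizer state has a flat Schmidt spectrum across each cut, with entropy

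$$\operatorname{rank}R_{\mathsf X}+\operatorname{rank}R_{\mathsf Y}-\operatorname{rank}R,$$

where the subscripts select columns [FCY+04]. This is at most $\min(|\mathsf X|,|\mathsf Y|,k)$.

Let $j=\lceil\sqrt{2k\log n}\,\rceil$. By Fact 2 and a union bound, every set of $k$ columns has rank at least $k-j$, except with probability $4n^k2^{-j^2}\le4n^{-k}$. Suppose this holds, and that $|\mathsf X|\le|\mathsf Y|$. Then $\operatorname{rank}R_{\mathsf Y}\ge k-j$ and $\operatorname{rank}R_{\mathsf X}\ge\min(|\mathsf X|,k)-j$. The entropy is therefore at least $\min(|\mathsf X|,k)-2j$.

Finally, apply Theorem 1 with $f=j=\omega(\log n)$. ∎

## 3 Public-key pseudoentanglement across all cuts

We again hide a state behind an operation that needs little communication across every cut. This time the operation is merged into the preparation circuit, so that the circuit can be published.

### 3.1 The masked graph state construction

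**Assumption (LWE in dimension $\ell$, [Reg05]).** There are $\beta\ge1$, a modulus $q$ with $n^4\beta\le q\le\mathrm{poly}(n)$, and an efficiently samplable distribution $\chi$ on the integers in $[-\beta,\beta]$, with the following property. For uniform $A\in\mathbb Z_q^{\ell\times n}$, uniform $c\in\mathbb Z_q^\ell$, and $e\sim\chi^n$, the pair $(A,\,c^TA+e^T)$ is indistinguishable from uniform by $\mathrm{poly}(n)$-size quantum circuits.

Standard LWE allows $\ell=n^\delta$ for any constant $\delta>0$. Subexponential LWE, with a subexponential modulus-to-noise ratio, allows $\ell=\mathrm{polylog}(n)$.

For a rational $n\times n$ matrix $\Theta$, the *weighted graph state* of $\Theta$ is

$$|\psi_\Theta\rangle=2^{-n/2}\sum_{x\in\{0,1\}^n}e^{2\pi i\,x^T\Theta x}|x\rangle.$$

It is prepared without ancillas by a layer of Hadamard gates followed by commuting one- and two-qubit phase gates.

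To hide $\Theta$, sample uniform $A\in\mathbb Z_q^{\ell\times n}$ and $C\in\mathbb Z_q^{n\times\ell}$, sample $E\sim\chi^{n\times n}$, and set

$$B=\lfloor q\Theta\rceil+CA+E\pmod q.$$

The public circuit is the one that prepares $|\psi_{B/q}\rangle$.

Noisy low-rank masks are a familiar cryptographic tool [GKPV10]. Earlier pseudoentanglement constructions use such masks inside lossy functions [BFG+23, Ghe26]. Here the masked matrix supplies the couplings directly.

### 3.2 Security and entanglement

**Theorem 3.1.** *Assume LWE in dimension $\ell$. For every $\Theta$, the matrix $B$ is computationally indistinguishable from a uniform matrix. Moreover, for all large $n$, every possible $B$ and every cut satisfy*

$$\big|S(\mathsf X)_{\psi_{B/q}}-S(\mathsf X)_{\psi_\Theta}\big|\le4\ell\lceil\log q\rceil+1.$$

*Proof.* Replace the rows of $CA+E$ by uniform rows, one at a time. Each of these $n$ steps is an instance of the assumption. A uniform matrix stays uniform when $\lfloor q\Theta\rceil$ is added, which proves the first claim.

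For the second claim, define the diagonal unitary

$$\Lambda|x\rangle=e^{2\pi i\,(C^Tx)\cdot(Ax)/q}|x\rangle.$$

On each basis vector, the phases of $\psi_{B/q}$ and $\Lambda\psi_\Theta$ differ by at most $2\pi n^2(\beta+\tfrac12)/q\le3\pi/n^2$. The two states are therefore within trace distance $3\pi/n^2$.

The Fannes–Audenaert inequality [Aud07] says that states on at most $n$ qubits at trace distance $\gamma$ have entropies within $\gamma n+h_2(\gamma)$, where $h_2$ is the binary entropy. So for large $n$, the profiles of $\psi_{B/q}$ and $\Lambda\psi_\Theta$ differ by at most $1$.

It remains to implement $\Lambda$ across an arbitrary cut. The pair $(C^Tx,Ax)\in\mathbb Z_q^{2\ell}$ is the sum of a contribution from Alice's bits and a contribution from Bob's bits. Alice computes hers into an ancilla and sends it. Bob applies the phase and returns the ancilla, and Alice uncomputes it. This uses $4\ell\lceil\log q\rceil$ qubits of communication, so Lemma 2.5 applies. ∎

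*Proof of Theorem 2.* Every stabilizer state can be efficiently converted to a graph state by single-qubit Clifford gates [VDD04], and these gates preserve its profile. A graph state is $\psi_\Theta$ with $\Theta$ equal to half the upper triangle of its adjacency matrix. Apply Theorem 3.1 to each of the two states, with $\ell=\lceil n^{\delta/2}\rceil$ or $\ell=\mathrm{polylog}(n)$. Both circuits are indistinguishable from the circuit with uniform $B$, and hence from each other. ∎

We can append $U_\kappa$ to both circuits, with an independent public key $\kappa$. This adds at most $f(n)$ to the error. The states are then also pseudorandom to anyone who does not see the circuit.

**Corollary 3.2.** *Under subexponential LWE, there are two indistinguishable circuit ensembles with the following gap across all cuts simultaneously. The first always gives $S(\mathsf X)\le\mathrm{polylog}(n)$. The second gives*

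$$S(\mathsf X)\ge(1-o(1))\min(|\mathsf X|,|\mathsf Y|)-\mathrm{polylog}(n),$$

*except with probability $2^{-\Omega(n)}$.*

*Proof.* Apply Theorem 3.1 to the empty graph and to a uniformly random graph. The entropy of a graph state is the binary rank of the $\mathsf X\times\mathsf Y$ block of its adjacency matrix [HEB04].

Assume $|\mathsf X|\le|\mathsf Y|$. There are at most $2^{n/2}$ cuts with $|\mathsf X|\le n/10$. By Fact 2, each has full rank except with probability $4\cdot2^{-0.8n}$. Each remaining cut has rank deficiency less than $\lceil\sqrt{2n}\,\rceil$, except with probability $4\cdot2^{-2n}$. A union bound completes the proof. ∎

## 4 Applications

### 4.1 Scrambling with little operator entanglement

By (2), every $U_\kappa$ is a sum of $4^m$ tensor products of single-qubit operators. Its operator Schmidt rank is therefore at most $4^m$ across every cut, which can be barely superpolynomial. A Haar random unitary has rank $2^n$ across a balanced cut. Proposition 2.4 shows that no efficient black-box experiment detects this difference. This includes measurements of out-of-time-order correlators, which use $U^\dagger$.

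### 4.2 The minimum entanglement of state designs

With $m=O(\log(t/\varepsilon))$, Theorem 2.1 gives $t$-query error $\varepsilon$ while changing every entropy by $O(\log(t/\varepsilon))$. This order is optimal by [LHCK25]. For states with low entanglement across all cuts, we can determine the exact threshold up to an additive constant.

**Theorem 4.1.** *Let $t\ge2$ and $t^2(3/4)^n\le\varepsilon\le1/8$. Suppose the average $t$-copy state of an ensemble is within trace distance $\varepsilon$ of that of the Haar ensemble. If every state in the ensemble has entropy at most $k$ across every cut, then*

$$k\ge\log(t^2/\varepsilon)-6.$$

Subset phase states with support size $K$ have entropy at most $\log K$ and error $O(t^2/K)$ [ABF+22, Theorem 2.1]. They therefore meet this bound up to an additive constant.

*Proof.* We run the product test [HM10] on all pairs of copies at once. For copies $i<j$, let $\Pi_{ij}=\mathbb E_{\mathsf X}\,\mathrm{SWAP}^{ij}_{\mathsf X}$, where $\mathsf X$ is a uniformly random set of qubits. This is the projector onto the symmetric subspace of each of the $n$ qubit pairs. Set $T=\sum_{i<j}\Pi_{ij}$, and accept with the measurement operator $T(1+T)^{-1}$.

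For Haar random states, $\mathbb E\langle\Pi_{ij}\rangle=2\cdot3^n/(N(N+1))$. The acceptance probability is thus at most $\mathbb E\langle T\rangle\le t^2(3/4)^n\le\varepsilon$.

Now fix $\psi$ in the ensemble, and take expectations in $\psi^{\otimes t}$. Let

$$p=\langle\Pi_{12}\rangle=\mathbb E_{\mathsf X}\operatorname{Tr}\rho_{\mathsf X}^2\ge2^{-k},\qquad \mu=\langle T\rangle=\binom t2p.$$

Contracting copies $1$ and $3$, and then using the triangle and Jensen inequalities, gives

$$\langle\Pi_{12}\Pi_{23}\rangle=\big\|\mathbb E_{\mathsf X}(\rho_{\mathsf X}\otimes I)\psi\big\|^2\le\Big(\mathbb E_{\mathsf X}\sqrt{\operatorname{Tr}\rho_{\mathsf X}^3}\Big)^2\le\Big(\mathbb E_{\mathsf X}(\operatorname{Tr}\rho_{\mathsf X}^2)^{3/4}\Big)^2\le p^{3/2}.$$

Splitting $T^2$ into equal, overlapping and disjoint pairs, we get

$$\langle T^2\rangle\le\mu+t(t-1)(t-2)p^{3/2}+\mu^2\le\mu+(2\mu)^{3/2}+\mu^2.$$

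By Cauchy–Schwarz, the acceptance probability is at least

$$\frac{\langle T\rangle^2}{\langle T+T^2\rangle}\ge\frac{\mu}{(\sqrt2+\sqrt\mu)^2}\ge\frac\mu{4+2\mu}.$$

The last expression increases with $\mu$, and $\mu\ge\mu_0:=t^22^{-k}/4$. Comparing with the Haar ensemble gives $\mu_0/(4+2\mu_0)\le2\varepsilon$. Since $\varepsilon\le1/8$, it follows that $\mu_0\le16\varepsilon$, which is the claim. ∎

### 4.3 Applications to quantum gravity

Akers et al. ask whether public-key pseudoentanglement can hide large differences in bulk geometry [ABC+24, Question 2]. Stabilizer tensor networks are a standard model of the Ryu–Takayanagi formula [PYHP15, HNQ+16].

Take any two such networks on the same $n$ boundary qubits, and apply Theorem 2 to their boundary states. Under subexponential LWE, the resulting public circuits are indistinguishable. Each output obeys the formula for its own geometry wherever the original network does, with an extra error of $\mathrm{polylog}(n)$. This error does not grow with the number of intervals in the boundary region. The question therefore has a positive answer in these models. We do not claim that the outputs are low-energy states of a conformal field theory.

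## 5 Future directions

1. Theorem 3.1 covers weighted graph states, while Theorem 1 covers all states. Can the profile of every efficiently preparable state be hidden in the public-key setting?
2. Theorem 2.1 gives security up to about $K^{1/4}$ queries. What is the true query complexity of distinguishing (1) from a Haar random unitary?
3. Can the public-key error be lowered from $\mathrm{polylog}(n)$ to any $\omega(\log n)$?
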